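\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{setup}[theorem]{Set-up}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\Serre{\mathbb{S}}
\def\D{\mathcal{D}}
\def\N{\mathcal{N}}
\def\sli{\mathcal{P}}
\def\m{\mathfrak{m}}
\def\k{\mathbf{k}}
\def\ii{\mathbf{i}}
\def\GL{\widetilde{\mathrm{GL}}{}_2^+(\RR)}
\def\Hom{\operatorname{Hom}}
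\def\End{\operatorname{End}}
\def\Stab{\operatorname{Stab}}
\def\Cvx{\operatorname{Cvx}}
\def\ToSt{\operatorname{ToSt}}
\def\Sth{\operatorname{Stgon}}
\def\Ku{\operatorname{Ku}}
\def\gldim{\operatorname{gldim}}
\def\rk{\operatorname{rk}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Uniqueness of Gepner stability conditions]{Convex polygons and the uniqueness of Gepner stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the polygon model for total stability conditions of type $A$ to graded matrix factorizations of a weighted homogeneous polynomial $W$ of degree $d$. The edges of the polygon are the central charges of the twists of the residue field. We prove that a convex stability condition is determined by its central charge and the phases of these edges. As an application, a Gepner type stability condition is unique up to the $\CC$-action for every isolated singularity $W$, as expected by Toda. We also give a recursive test for its semistable objects in terms of matrix factorizations alone.

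In particular, each smooth quintic threefold has exactly one Gepner point. For a smooth Fano hypersurface of degree $d\ge3$ in $\PP^{N-1}$, the Serre-invariant stability conditions on the Kuznetsov component form a single orbit if and only if $\gcd(N,d)=1$, leaving aside two families with $d\le4$.

\vskip .3cm
{\parindent=0pt \it Key words: stability conditions, Gepner point, matrix factorizations, Kuznetsov components, convex polygons}
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A stability condition $\sigma=(Z,\sli)$, in the sense of Bridgeland \cite{Bri}, selects a class of semistable objects in a triangulated category and gives each of them a mass and a phase. Stability conditions come in continuous families, and usually none of them is preferred. For Landau--Ginzburg models, string theory predicts a preferred one, the Gepner point, which is singled out by a rotational symmetry. In this paper we prove that the symmetry does determine it.

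\subsection{Gepner points}
Let $R$ be a positively graded polynomial ring over $\CC$ and $\m$ the ideal generated by the variables. Let $W\in\m^2$ be homogeneous of degree $d$, with an isolated critical point. Write $\D(W)$ for the homotopy category of graded matrix factorizations of $W$. The grade shift $\tau=(1)$ satisfies $\tau^d=[2]$. Put $\zeta=e^{2\pi\ii/d}$. Following Toda \cite{Tod}, we say that $\sigma$ is of \emph{Gepner type} if
\begin{equation}\label{eq:Gepner}
    \tau\sli(\phi)=\sli(\phi+2/d)\quad\text{for all }\phi\in\RR,\qquad Z\circ\tau=\zeta Z.
\end{equation}

Toda conjectured that such a $\sigma_G$ exists, with central charge the supertrace $Z_G$ of $\zeta$. The ADE case is in \cite{KST} and further low-dimensional cases are in \cite{Tod}. Very recently, constructions have appeared for quintic threefolds \cite{OAI}, for Fano hypersurfaces of degrees $3$, $4$, $6$ \cite{Wu}, and for all smooth hypersurfaces, by Aravena--Liu--Tevelev \cite{ALT}. Toda also raised the following two problems, and expected a positive answer to the first.

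\begin{problem}[{\cite[\S1.3 and \S1.5(i)]{Tod}}]\label{prob}\
\begin{enumerate}
\item Is $\sigma_G$ unique up to shift?
\item Describe its semistable objects purely in terms of matrix factorizations.
\end{enumerate}
\end{problem}

Toda showed that \eqref{eq:Gepner} determines $Z$ up to a scalar, and he checked (1) in some cases. For Dynkin quivers, (1) is \cite[Thm.~4.7]{Qiu}. For cubic threefolds it follows from the uniqueness of Serre-invariant stability conditions \cite{FP,JLLZ}, whose proofs need a numerical Grothendieck group of rank two and hearts of homological dimension at most two. The difficulty in general is that a central charge determines a stability condition only locally. For instance, the stability manifold of a general quintic threefold has infinitely many components \cite{OY}. As for (2), the construction in \cite{ALT} passes through an auxiliary Fermat polynomial in more variables.

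\subsection{Polygon model for matrix factorizations}
Qiu--Zhang \cite{QZ} classify the total stability conditions of a Dynkin quiver by polygons. The central charges along an orbit of the Auslander--Reiten translation close up to a polygon, and total stability makes this polygon positively convex. One distinguished orbit then recovers the stability condition. The largest interior angle of the orbit polygons is $\pi$ times the global dimension, so the latter is less than $1$.

The category $\D(x^d)$ is of type $A_{d-1}$, and its distinguished orbit consists of the twists $\k(j)$ of the residue field. For more variables, total stability is lost and the global dimension is usually large. What survives is the convexity of the $\tau$-orbits, and we take it as a definition. The bound on the interior angles can then be used \emph{once for each variable}. Taking the cone of multiplication by a variable moves phases by at most an interior angle. Since this angle is less than $\pi$, the central charge detects what has been lost. After all variables have been used, only the edges $\k(j)$ of the polygon are left.

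\subsection{Summary of notations and results}
After splitting off hyperbolic quadratic summands, all variables except at most one have degree less than $d/2$ (Set-up~\ref{setup}). Call these variables $x_1,\dots,x_n$ and their degrees $a_1,\dots,a_n$. We do not include local finiteness or the support property in the definition of a stability condition.

\begin{definition}\label{def:convex}
A stability condition on $\D(W)$ is \emph{convex} if there is $\epsilon>0$ such that
\[
    E\in\sli(\phi)\ \Longrightarrow\ E(-a_i)\in\sli\big([\phi-1+\epsilon,\ \phi-\epsilon]\big)
\]
for all $\phi\in\RR$ and $1\le i\le n$.
\end{definition}

Stability conditions of Gepner type are convex. Our main result solves Problem~\ref{prob}.

\begin{thm}\label{thm:1}
Let $W$ be any weighted homogeneous isolated singularity as above. Any two stability conditions of Gepner type on $\D(W)$ differ by the $\CC$-action. In particular, up to even shifts there is at most one with central charge $Z_G$. Its semistable objects are given by the recursion in Corollary~\ref{cor:recursion}.
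\end{thm}

Together with \cite{ALT}, this gives exactly one Gepner point for each smooth Fano or Calabi--Yau hypersurface of degree at least $2$. The constructions mentioned above therefore agree wherever they overlap.

Theorem~\ref{thm:1} comes from a rigidity theorem for all convex stability conditions (Theorem~\ref{thm:rigid}). For the standard grading it has the following geometric form. Let $\Sth(A_{d-1})$ be the space of labelled positively convex $d$-gons in $\CC$, up to translation. Let $\Cvx(W)$ be the space of convex stability conditions having the support property for the lattice $\Lambda$ of Section~\ref{sec:MF}, which records the degrees of the generators.

\begin{thm}\label{thm:2}
Suppose that all variables have degree $1$ and $d\ge3$. For $\sigma\in\Cvx(W)$, the objects $\k(j)$ are stable and the vectors $Z(\k(j))$, $j\in\ZZ_d$, are the edges of a positively convex $d$-gon. The resulting map
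\[
    \Cvx(W)/[2]\longrightarrow\Sth(A_{d-1})
\]
is a holomorphic open embedding. The Gepner points are the preimages of the regular $d$-gons.
\end{thm}

For a smooth hypersurface $X=\{W=0\}\subset\PP^{N-1}$ with $N>d$, the category $\D(W)$ is the Kuznetsov component $\Ku(X)$, cf.\ \cite{Orl}. A stability condition is \emph{Serre-invariant} if the Serre functor preserves its $\GL$-orbit \cite{PY}.

\begin{thm}\label{thm:3}
Let $X\subset\PP^{N-1}$ be a smooth hypersurface of degree $d$, where $N>d\ge3$, and put $g=\gcd(N,d)$.
\begin{enumerate}
\item If $g=1$, the Serre-invariant stability conditions on $\Ku(X)$ form exactly one $\GL$-orbit.
\item If $g>1$ and $(d,g)\ne(3,3),(4,2)$, they form uncountably many orbits.
\end{enumerate}
\end{thm}

Part (1) covers, for example, all cubic fivefolds, cubic sixfolds and quartic threefolds. As side products we obtain a sharp rank bound for semistable factorizations (Proposition~\ref{pp:rank}), the action of autoequivalences on the Gepner point (Corollary~\ref{cor:aut}), and the minimizers of the global dimension (Corollary~\ref{cor:gldim}).

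\subsection{Connection to stability conditions on varieties}
Definition~\ref{def:convex} is a strict form of the Bayer and restriction properties in Li's work \cite{Li}, which compare $\sigma$ with $\sigma\otimes\mathcal O(H)$ and $\sigma[1]$. The closest analogue of our rigidity theorem is \cite[Thm.~1.1]{LMPSZ}: on a product of curves of positive genus, a stability condition is determined by its central charge and the phase of a point. There the invariance under $\mathrm{Pic}^0$ is available, and here convexity takes its place.

Restriction to hyperplanes is used in \cite{Li,Wu,ALT} to construct stability conditions. Our induction on the variables is related to it, but stays inside one category and induces no t-structures. Its inductive step is modelled on Bridgeland's local uniqueness argument \cite[Lem.~6.4]{Bri}.

\subsection{Further studies}
We prove no existence theorem for Gepner points; where one is needed we quote \cite{ALT}. We do not determine the image of the embedding in Theorem~\ref{thm:2} when $n\ge2$, and it would be interesting to know whether it contracts to the regular polygons. The two families excluded from Theorem~\ref{thm:3}, which contain cubic sevenfolds and quartic fourfolds, are not decided by our method.

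\section{Preliminaries}
\subsection{Stability conditions}
A \emph{stability condition} on a triangulated category $\D$ is a pair $(Z,\sli)$, with $Z\colon K_0\D\to\CC$, as in \cite[Def.~1.1]{Bri}. Write $\phi^+(E)$ and $\phi^-(E)$ for the largest and smallest phases of the Harder--Narasimhan (HN) factors of $E\neq0$. For an interval $I$, the subcategory $\sli(I)$ consists of the objects whose HN factors have phases in $I$. It is closed under extensions and summands. If $\Hom(E,F)\ne0$, then $\phi^-(E)\le\phi^+(F)$. For $0<w<1$ we have
\begin{equation}\label{eq:sign}
\begin{cases}
    \Im\big(e^{-\ii\pi\phi}Z(E)\big)>0 & \text{if } 0\ne E\in\sli((\phi,\phi+w]),\\
    \Im\big(e^{-\ii\pi\phi}Z(E)\big)<0 & \text{if } E\in\sli([\phi-w,\phi])\setminus\sli(\phi).
\end{cases}
\end{equation}

An autoequivalence $\Phi$ acts by $\Phi\sigma=(Z\circ\Phi^{-1},\Phi\sli)$. The group $\GL$ consists of pairs $(T,f)$, where $T\in\mathrm{GL}_2^+(\RR)$ and $f\colon\RR\to\RR$ is an increasing lift of its action on rays. It acts on the right by $(T^{-1}Z,\sli\circ f)$. Its subgroup $\CC$ acts by
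\[
    s\cdot\sigma=\big(e^{-\ii\pi s}Z,\ \sli(\,\cdot+\Re s)\big).
\]
These actions commute with autoequivalences, and \eqref{eq:Gepner} reads $\tau\sigma=(2/d)\cdot\sigma$.

Let $v\colon K_0\D\to\Lambda$ be a surjection onto a lattice. We say that $\sigma$ has the \emph{support property} for $\Lambda$ if $Z$ factors through $v$ and $\|v(E)\|\le C|Z(E)|$ for all semistable $E$ and a fixed constant $C$. By Bridgeland's deformation theorem \cite{Bri}, such stability conditions form a complex manifold $\Stab_\Lambda\D$, and $\sigma\mapsto Z$ is a local isomorphism to $\Hom(\Lambda,\CC)$. The functions $\phi^\pm$ of nearby points are uniformly close.

\subsection{Graded matrix factorizations}\label{sec:MF}
An object of $\D(W)$ is a diagram
\[
    E=\big(P^0\to P^1\to P^0(d)\big)
\]
of finitely generated graded free $R$-modules, in which both composites are multiplication by $W$. The category is Krull--Schmidt. Each object has a minimal model, whose maps vanish modulo $\m$. If $R$ has $\nu$ variables and their degrees sum to $a$, the Serre functor is
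\begin{equation}\label{eq:Serre}
    \Serre=\tau^{-a}[\nu],
\end{equation}
see \cite[\S2.2]{Tod}. We put $\hat c=\nu-2a/d$, so that $\Serre^d=[d\hat c]$.

Let $E$ be minimal. Give a summand $R(j)$ of $P^0$ the \emph{label} $(j,0)$, and a summand $R(j)$ of $P^1$ the label $(j,-1)$. Labels are taken in $\ZZ^2/\ZZ(d,-2)$. Define
\[
    \rk E=\rk P^0+\rk P^1,\qquad v(E)=\sum_{\text{labels }(j,l)}(-1)^l\,t^j\ \in\ZZ[t]/(t^d-1).
\]
The map $v$ is additive on triangles, and $\Lambda$ denotes its image. Let $Z_j(E)$ be the value of $v(E)$ at $t=\zeta^j$. Then $Z_j\circ\tau=\zeta^jZ_j$, and Toda's central charge is $Z_G=Z_1$.

We use the following existence result only to know that our statements are not vacuous, and in Section~\ref{sec:Serre}.

\begin{theorem}[{\cite[Thm.~1.1]{ALT}}]\label{thm:ALT}
Let $\{W=0\}\subset\PP^{N-1}$ be a smooth hypersurface of degree $d$, where $N\ge d\ge2$. Then $\D(W)$ has a numerical stability condition of Gepner type, with the support property for the full numerical Grothendieck group.
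\end{theorem}

By the graded splitting lemma (cf.\ \cite{Sai}), a graded change of coordinates makes $W$ the sum of a nondegenerate quadratic form and a polynomial $W'\in\m^3$ in the remaining variables. The variables of $W'$ have degree less than $d/2$. Otherwise all partial derivatives of $W'$ would vanish on the coordinate subspace of the variables of degree at least $d/2$. The quadratic form is a sum of terms $yz$ and at most one square. Kn\"orrer periodicity \cite{Kno,Hir} removes the terms $yz$ by an equivalence commuting with $\tau$. Thus the following assumption loses no generality.

\begin{setup}\label{setup}
Either $R=\CC[x_1,\dots,x_n]$, or $R=\CC[x_0,x_1,\dots,x_n]$ and $W=x_0^2+W'(x_1,\dots,x_n)$. In both cases $a_i=\deg x_i<d/2$ for $1\le i\le n$. We allow $n=0$, and put $a_0=d/2$.
\end{setup}

\subsection{Koszul cones and the residue field}
Multiplication by $x_i$ is a natural transformation $E(-a_i)\to E$. We say that $x_i$ \emph{kills} $E$ if this morphism is zero in $\D(W)$. Partial derivatives of $W$ act null-homotopically, so $x_0$ kills every object. Define full subcategories
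\[
    \N_m=\{E \mid x_1,\dots,x_m\text{ kill }E\},\qquad \D(W)=\N_0\supset\N_1\supset\dots\supset\N_n.
\]
They are closed under $\tau^{\pm1}$, shifts and summands, but in general not under cones.

Let $K_iE=E\otimes_R[R(-a_i)\xrightarrow{x_i}R]$. This is an exact functor, with triangles
\begin{equation}\label{eq:K}
    E(-a_i)\xrightarrow{\ x_i\ }E\longrightarrow K_iE\longrightarrow E(-a_i)[1].
\end{equation}
The variable $x_i$ kills $K_iE$. Multiplication by $x_j$ on $K_iE$ is the image under $K_i$ of multiplication by $x_j$ on $E$. Hence
\begin{equation}\label{eq:KN}
    K_m\N_{m-1}\subset\N_m .
\end{equation}

Recall that $\D(W)$ is equivalent to the absolute derived category of factorizations with finitely generated, not necessarily free, components \cite[\S3]{BFK}. Morphisms out of a free factorization are homotopy classes of maps. The \emph{residue field} $\k$ is the factorization with $P^0=R/\m$ and $P^1=0$. The following facts are standard, cf.\ \cite{Dyc}.

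\begin{lemma}\label{lem:k}\
\begin{enumerate}
\item The dimension of $\Hom(E,\k(j)[l])$ is the number of labels of $E$ equal to $(j,l)$. Hence $\rk$ is subadditive on triangles and $v$ is numerical.
\item $\End\k=\CC$. If $\Hom(\k(j)[l],\k)\ne0$, then $\k(j)[l]\cong\k(a_I)[-|I|]$ for some $I\subset\{1,\dots,n\}$, where $a_I=\sum_{i\in I}a_i$.
\item In $K_0\D(W)$ we have $\prod_i(1-\tau^{-a_i})[E]=v(E)|_{t=\tau}\,[\k]$, the product running over all variables.
\item $\N_n$ consists of the finite direct sums of objects $\k(j)[l]$.
\end{enumerate}
\end{lemma}
\begin{proof}
For minimal $E$, the quotient $E/\m E$ has zero differential. So it is the sum of the $\k(j)[l]$ over the labels of $E$, and (1) follows.

The minimal model of $\k$ is the Koszul factorization. Its labels are $(-a_I,|I|)$, where $I$ runs over all sets of variables. Such a label is trivial only if $|I|$ is even and $a_I=d|I|/2$, which forces $I=\emptyset$. If $x_0$ is present, the Koszul factorization has the tensor factor $(x_0,x_0)$. Then $\k(a_0)[-1]\cong\k$, and $0$ may be dropped from $I$. This gives (2).

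Applying all the functors $K_i$ to $E$ tensors it with the Koszul resolution of $R/\m$. The result is isomorphic to $E/\m E$, which gives (3). If $x_i$ kills $E$, then $E$ is a summand of $K_iE$. So an object of $\N_n$ is a summand of $E/\m E$, and (4) follows from (2) and the Krull--Schmidt property.
\end{proof}

Parts (1) and (3) hold for any $W\in\m^2$, without Set-up~\ref{setup}.

\section{Prototype of convexity (i.e.\ $W=x^d$)}\label{sec:A}
Let $\deg x=1$ and $d\ge3$. Then $\D(x^d)$ is the bounded derived category of a quiver of type $A_{d-1}$, cf.\ \cite{KST}. The functor $\tau$ is the inverse of the Auslander--Reiten translation, and the objects $\k(j)$ form a boundary orbit. A stability condition is \emph{total} if all indecomposable objects are stable. We recall the classification.

\begin{proposition}[{\cite[Prop.~3.6 and Prop.~3.9]{QZ}, cf.\ \cite{Qiu}}]\label{pp:A}
For a total stability condition on $\D(x^d)$, the central charges along each $\tau$-orbit of indecomposables are the edges of a positively convex $d$-gon. The polygon of the orbit of $\k$ gives an isomorphism $\ToSt(A_{d-1})/[2]\cong\Sth(A_{d-1})$.
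\end{proposition}

Let $\sigma$ be total and $M$ indecomposable. The Auslander--Reiten triangle starting at $M$ gives a chain of nonzero non-isomorphisms from $M$ through $\tau M$ to $M[1]$. Thus $0<\phi(\tau M)-\phi(M)<1$. There are finitely many indecomposables up to shift, so $\sigma$ is convex.

The two outer terms of the triangle $M\to K_1M\to M(-1)[1]$ have phases differing by $1/\pi$ times an interior angle of the orbit polygon of $M$. The middle term is a sum of two objects $\k(j)[l]$. So the phase of $M$ is within an interior angle of the phases of two edges of the distinguished polygon. This is the observation that we now generalize.

\section{Convex stability conditions}\label{sec:convex}
In this section $\sigma$ is convex, with constant $\epsilon$.

\subsection{Interior angles}
A number $0<w_i<1$ is an \emph{angle bound} for $x_i$ if
\[
    \sli(\phi)(-a_i)\subset\sli(\le\phi-1+w_i)\qquad\text{for all }\phi.
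\]
The number $1-\epsilon$ is always an angle bound. In the Gepner case we can take $w_i=1-2a_i/d$. For $a_i=1$, this is the interior angle of the regular $d$-gon divided by $\pi$.

\begin{lemma}\label{lem:drop}
For $E\ne0$, $1\le i\le n$ and either choice of sign,
\[
    1-w_i\ \le\ \phi^\pm(E)-\phi^\pm(E(-a_i))\ \le\ 1-\epsilon .
\]
\end{lemma}
\begin{proof}
Twisting the HN filtration of $E$ shows that
\[
    E(-a_i)\in\sli\big([\phi^-(E)-1+\epsilon,\ \phi^+(E)-1+w_i]\big).
\]
This gives two of the four inequalities. Let $A$ and $B$ be the first and last HN factors of $E$. The maps $A(-a_i)\to E(-a_i)$ and $E(-a_i)\to B(-a_i)$ are nonzero. Hence
\begin{align*}
    \phi^+(E(-a_i))&\ge\phi^-(A(-a_i))\ge\phi^+(E)-1+\epsilon,\\
    \phi^-(E(-a_i))&\le\phi^+(B(-a_i))\le\phi^-(E)-1+w_i. \qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{pp:angle}
If $E\ne0$ and $1\le i\le n$, then $K_iE\ne0$ and
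\[
    \phi^\pm(E)\le\phi^\pm(K_iE)\le\phi^\pm(E)+w_i .
\]
\end{proposition}
\begin{proof}
Put $F=E(-a_i)$. We use Lemma~\ref{lem:drop} and the three rotations of \eqref{eq:K}.
\begin{itemize}
\item $K_iE$ is an extension of $F[1]$ by $E$. So it lies in $\sli([\phi^-(E),\phi^+(E)+w_i])$.
\item $E$ is an extension of $K_iE$ by $F$, and $\phi^+(F)<\phi^+(E)$. So $K_iE\ne0$ and $\phi^+(K_iE)\ge\phi^+(E)$.
\item $F$ is an extension of $E$ by $K_iE[-1]$, and $\phi^-(F)<\phi^-(E)$. So
\[
    \phi^-(K_iE)-1\le\phi^-(F)\le\phi^-(E)-1+w_i. \qedhere
\]
\end{itemize}
\end{proof}

\subsection{Objects killed by a variable}
Although $\N_m$ is not triangulated, it is compatible with every convex slicing.

\begin{lemma}\label{lem:closed}
Let $A\to E\to B\to A[1]$ be a triangle with $A\in\sli(\ge\phi)$ and $B\in\sli(\le\phi)$. If $E\in\N_m$, then $A,B\in\N_m$. In particular, the HN factors of an object of $\N_m$ lie in $\N_m$.
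\end{lemma}
\begin{proof}
Let $1\le i\le m$. By naturality, the composite of $x_i\colon A(-a_i)\to A$ with $A\to E$ is zero. So this map factors through $B[-1]$. But $A(-a_i)\in\sli(\ge\phi-1+\epsilon)$ and $B[-1]\in\sli(\le\phi-1)$. Hence $x_i$ kills $A$.

Dually, $x_i\colon B(-a_i)\to B$ factors through $A(-a_i)[1]$. This object lies in $\sli(\ge\phi+\epsilon)$, so $x_i$ kills $B$.
\end{proof}

\subsection{The edges of the polygon}
\begin{proposition}\label{pp:k}
Every $\k(j)$ is stable.
\end{proposition}
\begin{proof}
Each $\tau^j\sigma$ is convex, so it suffices to treat $\k$. Put $\phi=\phi^+(\k)$. We claim:
\begin{itemize}
\item[$(*)$] if $\k(j)[l]\in\sli(\phi)$, then any nonzero map $\k(j)[l]\to\k$ is an isomorphism.
\end{itemize}
Indeed, $\k(j)[l]\cong\k(a_I)[-|I|]$ for some $I\subset\{1,\dots,n\}$, by Lemma~\ref{lem:k}(2). By Lemma~\ref{lem:drop}, each functor $(a_i)[-1]$ lowers $\phi^+$ by at least $\epsilon$. So $I=\emptyset$, and $(*)$ follows from $\End\k=\CC$.

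The first HN factor of $\k$ lies in $\N_n$ by Lemma~\ref{lem:closed}. It is therefore a sum of objects $\k(j)[l]$ in $\sli(\phi)$, one of which maps nontrivially to $\k$. By $(*)$, $\k$ is semistable.

Now let $A$ be a nonzero subobject of $\k$ in the abelian category $\sli(\phi)$. Lemma~\ref{lem:closed} applies again, so $A$ has a summand $\k(j)[l]$. This summand maps injectively to $\k$, hence isomorphically by $(*)$. Thus $A=\k$.
\end{proof}

\section{From polygons to stability conditions}
\subsection{A test for semistability}
The next result is a criterion in the style of King's $\theta$-stability. Its point is that the slicing enters conditions (a)--(c) only through objects of $\N_m$.

\begin{theorem}\label{thm:test}
Let $\sigma$ be convex and $1\le m\le n$. Put $K=K_m$, and let $w$ be an angle bound for $x_m$. A nonzero $E\in\N_{m-1}$ lies in $\sli(\phi)$ if and only if the following hold:
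\begin{itemize}
\item[(a)] $Z(E)\in\RR_{>0}\,e^{\ii\pi\phi}$;
\item[(b)] $KE\in\sli([\phi,\phi+w])$;
\item[(c)] $\Im\big(e^{-\ii\pi\phi}Z(A)\big)\le0$ for every triangle $A\to E\to B\to A[1]$ with
\[
    A,B\in\N_{m-1},\qquad KA\in\sli(\ge\phi),\qquad KB\in\sli(\le\phi+w).
\]
\end{itemize}
\end{theorem}
\begin{proof}
Suppose that $E\in\sli(\phi)$. Then (a) is clear and (b) is Proposition~\ref{pp:angle}. For a triangle as in (c), the same proposition gives $A\in\sli(\ge\phi-w)$ and $B\in\sli(\le\phi+w)$. Since $w<1$, both $B[-1]$ and $E$ lie in $\sli(\le\phi)$, and hence so does $A$. Thus $A\in\sli([\phi-w,\phi])$, and (c) follows from \eqref{eq:sign}.

Conversely, assume (a)--(c). By (b) and Proposition~\ref{pp:angle}, $E\in\sli([\phi-w,\phi+w])$. Cutting its HN filtration at $\phi$ gives a triangle $A\to E\to B\to A[1]$ with
\[
    A\in\sli((\phi,\phi+w]),\qquad B\in\sli([\phi-w,\phi]).
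\]
By Lemma~\ref{lem:closed} and Proposition~\ref{pp:angle}, this is one of the triangles in (c). So $A=0$ by \eqref{eq:sign}. Then $E\in\sli([\phi-w,\phi])$, and (a) and \eqref{eq:sign} give $E\in\sli(\phi)$.
\end{proof}

\subsection{Rigidity}
\begin{theorem}\label{thm:rigid}
Let $\sigma=(Z,\sli)$ and $\sigma'=(Z,\sli')$ be convex stability conditions with the same central charge. If each $\k(j)$ has the same phase for both, then $\sigma=\sigma'$.
\end{theorem}
\begin{proof}
We show by descending induction on $m$ that
\begin{equation}\label{eq:agree}
    \sli(\phi)\cap\N_m=\sli'(\phi)\cap\N_m\qquad\text{for all }\phi\in\RR.
\end{equation}
For $m=n$ this follows from Lemma~\ref{lem:k}(4), Proposition~\ref{pp:k} and the hypothesis.

Assume \eqref{eq:agree} for some $m\ge1$. The $\sigma$-HN factors of an object of $\N_m$ lie in $\N_m$, by Lemma~\ref{lem:closed}. So its $\sigma$-HN filtration is also its $\sigma'$-HN filtration. Hence $\sli(I)\cap\N_m=\sli'(I)\cap\N_m$ for every interval $I$. Choose a common angle bound for $x_m$. By \eqref{eq:KN}, conditions (a)--(c) of Theorem~\ref{thm:test} are then the same for $\sigma$ and $\sigma'$. This proves \eqref{eq:agree} for $m-1$. The case $m=0$ is the theorem.
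\end{proof}

\subsection{The space of polygons}
\begin{proof}[Proof of Theorem~\ref{thm:2}]
Since $W\ne0$, the two modules in a factorization have equal rank. So $\Lambda$ lies in the ideal $(1-t)$ of $\ZZ[t]/(t^d-1)$. The classes
\[
    v(\k(j))=t^j(1-t^{-1})^n,\qquad j\in\ZZ_d,
\]
span this ideal over $\QQ$, and their sum is zero. Hence $Z\mapsto(z_j)=\big(Z(\k(j))\big)$ identifies $\Hom(\Lambda,\CC)$ with the space of $d$-tuples with sum zero, that is, of $d$-gons up to translation.

Let $\sigma\in\Cvx(W)$. The objects $\k(j)$ are stable by Proposition~\ref{pp:k}. Their phases satisfy
\[
    0<\phi(\k(j+1))-\phi(\k(j))<1,\qquad \phi(\k(d))=\phi(\k)+2.
\]
So the closed polygon with edges $z_j$ turns left at each vertex and turns by $2\pi$ in total. It is therefore positively convex. The polygon determines $Z$, the differences of the phases above, and $\phi(\k)$ modulo $2$. By Theorem~\ref{thm:rigid}, it determines $\sigma$ up to an even shift.

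Suppose that $\sigma$ is convex with constant $\epsilon$, and that the functions $\phi^\pm$ of $\sigma'$ are within $\epsilon/3$ of those of $\sigma$. By Lemma~\ref{lem:drop}, $\sigma'$ is convex with constant $\epsilon/3$. So $\Cvx(W)$ is open in $\Stab_\Lambda\D(W)$, and our injective map is a local isomorphism by the deformation theorem.

A Gepner point lies in $\Cvx(W)$, by Proposition~\ref{pp:rank} below, and has $z_{j+1}=\zeta z_j$. Conversely, let $\sigma\in\Cvx(W)$ have $z_{j+1}=\zeta z_j$. Then $(-2/d)\cdot\tau\sigma$ is convex and has the same polygon as $\sigma$. So it equals $\sigma[2l]$ for some $l\in\ZZ$. Iterating $d$ times gives $l=0$.
\end{proof}

\begin{example}
For $W=x^d$, the map of Theorem~\ref{thm:2} is already surjective on total stability conditions, by Proposition~\ref{pp:A}. Hence $\Cvx(x^d)=\ToSt(A_{d-1})$.
\end{example}

\section{Gepner points}
\subsection{Uniqueness}
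\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let $\sigma=(Z,\sli)$ be of Gepner type. Applying $Z$ to Lemma~\ref{lem:k}(3) gives
\begin{equation}\label{eq:ZG}
    \prod_i(1-\zeta^{-a_i})\cdot Z(E)=Z(\k)\cdot Z_G(E).
\end{equation}
Every variable occurs in $W\in\m^2$, so $0<a_i<d$ and the product is nonzero. Thus $Z$ is a nonzero multiple of $Z_G$, as Toda observed.

We may now pass to Set-up~\ref{setup}. Twisting by $-a_i$ lowers phases by $2a_i/d\in(0,1)$ for $1\le i\le n$, so $\sigma$ is convex. By Proposition~\ref{pp:k}, $\k$ is stable.

Let $\sigma'$ be another stability condition of Gepner type. Using the $\CC$-action, we arrange that $\k$ has the same central charge and phase for both. Then $Z=Z'$ by \eqref{eq:ZG}, and all $\k(j)$ have the same phases by \eqref{eq:Gepner}. Theorem~\ref{thm:rigid} gives $\sigma=\sigma'$. Finally, the elements of $\CC$ that fix $Z$ are the even integers.
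\end{proof}

In Set-up~\ref{setup} we have $Z_G(\k)=\prod_i(1-\zeta^{-a_i})$, and
\begin{equation}\label{eq:factor}
    1-\zeta^{-a_i}=2\sin(\pi a_i/d)\,e^{\ii\pi w_i/2},\qquad w_i=1-2a_i/d.
\end{equation}
The $w_i$ sum to $\hat c$. When a Gepner point exists, we let $\sigma_G=(Z_G,\sli_G)$ be the one for which $\k$ has phase $\hat c/2$. Theorem~\ref{thm:test} and Lemma~\ref{lem:closed} then answer Problem~\ref{prob}(2).

\begin{corollary}\label{cor:recursion}
The classes $\sli_m(\phi)=\sli_G(\phi)\cap\N_m$ are computed by descending recursion on $m$, ending with $\sli_0=\sli_G$.
\begin{itemize}
\item $\sli_n(\phi)$ consists of the finite sums of objects $\k(j)[l]$ with $\hat c/2+2j/d+l=\phi$.
\item Let $\sli_m(I)$ consist of the objects of $\N_m$ that have a finite filtration with factors in the classes $\sli_m(\psi)$, $\psi\in I$. A nonzero $E\in\N_{m-1}$ lies in $\sli_{m-1}(\phi)$ if and only if it satisfies \emph{(a)--(c)} of Theorem~\ref{thm:test} with $Z=Z_G$, $w=1-2a_m/d$, and $\sli_m$ in place of $\sli$.
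\end{itemize}
\end{corollary}

The slicing is unique even if we ask nothing of the central charge.

\begin{corollary}\label{cor:slicing}
Let $(Z,\sli)$ be a stability condition such that, for some $s\in\RR$, we have $\tau\sli(\phi)=\sli(\phi+s)$ for all $\phi$. Then $\sigma_G$ exists and $\sli$ is a translate of $\sli_G$.
\end{corollary}
\begin{proof}
From $\tau^d=[2]$ we get $s=2/d$. Put $\widetilde Z=\sum_{j\in\ZZ_d}\zeta^{-j}Z\circ\tau^j$. On a nonzero object of $\sli(\phi)$, every term lies in $\RR_{>0}\,e^{\ii\pi\phi}$. So $(\widetilde Z,\sli)$ is a stability condition of Gepner type, and Theorem~\ref{thm:1} applies.
\end{proof}

\subsection{The rank of a semistable factorization}
For the stability conditions of \cite{ALT}, a bound of the following shape is part of their mass--Hom bound. The interior angles give the sharp constant, for all weights.

\begin{proposition}\label{pp:rank}
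In Set-up~\ref{setup}, every $\sigma_G$-semistable object $E$ satisfies
\[
    \rk E\cdot\prod_{i=1}^n\sin\frac{\pi a_i}{d}\ \le\ |Z_G(E)|\ \le\ \rk E .
\]
The first inequality is an equality for $\k$. In particular, a stability condition of Gepner type automatically has the support property for $\Lambda$.
\end{proposition}
\begin{proof}
The second inequality is clear. Put $C=\rk\k/|Z_G(\k)|$. By \eqref{eq:factor}, $C^{-1}$ is the product in the statement. We prove $\rk E\le C|Z_G(E)|$ for semistable $E\in\N_m$, by descending induction on $m$. For $m=n$ equality holds, by Lemma~\ref{lem:k}(4).

Let $E\in\N_{m-1}$ be semistable of phase $\phi$. The HN factors $A_j$ of $K_mE$ lie in $\N_m$, and their phases lie in $[\phi,\phi+w_m]$. Project their central charges to the ray of phase $\phi+w_m/2$. Since $\cos(\pi w_m/2)=\sin(\pi a_m/d)$, formula \eqref{eq:factor} gives
\[
    \sin(\pi a_m/d)\sum_j|Z_G(A_j)|\le|Z_G(K_mE)|=2\sin(\pi a_m/d)\,|Z_G(E)| .
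\]
If $E$ is minimal, then so is $K_mE$. Therefore
\[
    2\rk E=\rk K_mE\le\sum_j\rk A_j\le C\sum_j|Z_G(A_j)|\le2C\,|Z_G(E)| .
\]
The support property follows because $\rk E$ bounds the sum of the absolute values of the coefficients of $v(E)$.
\end{proof}

\subsection{Autoequivalences}
\begin{corollary}\label{cor:aut}
Suppose that $\sigma_G$ exists, and let $\Phi$ be an exact autoequivalence with $\Phi\tau\cong\tau\Phi$. Then $\tau^j\Phi[l]$ fixes $\sigma_G$ for some $j,l\in\ZZ$. If $\gcd(a,d)=1$, with $a$ as in \eqref{eq:Serre}, this applies to every exact autoequivalence.
\end{corollary}
\begin{proof}
The stability condition $\Phi\sigma_G$ is of Gepner type, so it lies in the $\CC$-orbit of $\sigma_G$. Thus $Z_G\circ\Phi=cZ_G$ for some $c\in\QQ(\zeta)$, and $\Phi^p\k$ is semistable for all $p\in\ZZ$. By Proposition~\ref{pp:rank}, the numbers $|c|^p|Z_G(\k)|$ are bounded away from zero. So $|c|=1$, and then the ranks of the $\Phi^p\k$ are bounded. The function $Z_G$ takes finitely many values on objects of bounded rank. Hence $c$ is a root of unity, and $c=\pm\zeta^{-j}$ for some $j$. For a suitable $l$, the functor $\tau^j\Phi[l]$ preserves $Z_G$ and the phase of $\k$. It therefore fixes $\sigma_G$.

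If $\gcd(a,d)=1$, then \eqref{eq:Serre} and $\tau^d=[2]$ give
\begin{equation}\label{eq:tauS}
    \tau=\Serre^p[q]\qquad\text{for some }p,q\in\ZZ.
\end{equation}
Every exact autoequivalence commutes with $\Serre$ and with shifts.
\end{proof}

\section{Serre-invariant stability conditions}\label{sec:Serre}
\subsection{The coprime case}
\begin{proposition}\label{pp:coprime}
If $d\ge3$ and $\gcd(a,d)=1$, then the $\GL$-orbit of a Serre-invariant stability condition on $\D(W)$ contains one of Gepner type.
\end{proposition}
\begin{proof}
Let $\sigma$ be Serre-invariant. By \eqref{eq:tauS}, $\tau\sigma=\sigma h$ for some $h=(T,f)\in\GL$.

Suppose that the image of $Z$ lies in a real line. Then all phases lie in one coset $\phi_0+\ZZ$, and $\tau\sli(\phi_0)=\sli(\phi_0+l)$ for some $l\in\ZZ$. Iterating gives $dl=2$, which is impossible.

So the image of $Z$ spans $\CC$ over $\RR$, and $\sigma$ has trivial stabilizer in $\GL$. From $\sigma h^d=\sigma[2]$ we get $h^d=(\mathrm{id},\phi\mapsto\phi+2)$. Thus $T$ has finite order and is conjugate in $\mathrm{GL}_2^+(\RR)$ to a rotation. Write $h=uru^{-1}$, where $u\in\GL$ and $r$ is a real element of the subgroup $\CC$. The value of $h^d$ forces $r=2/d$. Then $\tau(\sigma u)=\sigma hu=(\sigma u)r$, so $\sigma u$ is of Gepner type.
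\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}(1)]
Here $a=N$. The Gepner point exists by Theorem~\ref{thm:ALT}, and it is Serre-invariant by \eqref{eq:Serre}. By Proposition~\ref{pp:coprime} and Theorem~\ref{thm:1}, every Serre-invariant stability condition lies in its orbit.
\end{proof}

\subsection{The non-coprime case}
If $g>1$, the Serre functor only imposes a rotational symmetry of order $d/g$ on the polygon, and such a polygon need not be regular.

\begin{proof}[Proof of Theorem~\ref{thm:3}(2)]
Put $j=1+d/g$. The assumptions give $2\le j\le d-2$. The functionals $Z_1,\dots,Z_{d-1}$ are numerical by Lemma~\ref{lem:k}(1). They are nonzero on $\k$ and have distinct eigenvalues for $\tau$, so they are linearly independent. Note that $\overline{Z_i}=Z_{d-i}$.

By Theorems~\ref{thm:ALT} and~\ref{thm:1}, $\sigma_G$ has the support property for the full numerical Grothendieck group. For small $c\in\CC$, let $\sigma_c$ be its deformation with central charge $Z_1+cZ_j$. Since $\zeta^{jg}=\zeta^g$, the stability condition $(-2g/d)\cdot\tau^g\sigma_c$ has the same central charge as $\sigma_c$. It depends continuously on $c$ and equals $\sigma_G$ at $c=0$. So it equals $\sigma_c$ for small $c$. As $\Serre=\tau^{-N}[N]$ and $g$ divides $N$, these $\sigma_c$ are Serre-invariant.

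If $\sigma_c$ and $\sigma_{c'}$ lie in one orbit, then
\[
    Z_1+c'Z_j=\alpha\,(Z_1+cZ_j)+\beta\,(Z_{d-1}+\bar c\,Z_{d-j})
\]
for some $\alpha,\beta\in\CC$. The coefficient of $Z_{d-1}$ gives $\beta=0$. The coefficient of $Z_1$ then gives $\alpha=1$, and hence $c=c'$.
\end{proof}

\subsection{Global dimension}
Recall that $\gldim\sigma$ is the supremum of $\psi-\phi$ over all pairs with $\Hom(\sli(\phi),\sli(\psi))\ne0$. The relation between its minimal value and the Gepner equation for the Serre functor is due to Kikuta--Ouchi--Takahashi \cite{KOT}; we include the short argument. Combined with uniqueness, it extends the characterization of the Gepner slicing of a Dynkin quiver in \cite[Thm.~4.7]{Qiu}.

\begin{corollary}\label{cor:gldim}
Suppose that $\gcd(a,d)=1$ and that $\sigma_G$ exists. Then $\gldim\sigma\ge\hat c$ for every $\sigma$, with equality if and only if the slicing of $\sigma$ is a translate of $\sli_G$.
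\end{corollary}
\begin{proof}
Let $E$ be semistable and let $A$ be the first HN factor of $\Serre E$. Serre duality gives $\Hom(E,A)\ne0$. It follows that
\[
    \phi^+(\Serre E)\le\phi^+(E)+\gldim\sigma,
\]
first for semistable $E$ and then for all $E\ne0$. Iterating $d$ times gives $\hat c\le\gldim\sigma$.

If $\gldim\sigma=\hat c$, each of these $d$ inequalities is an equality. So $\Serre\sli(\le\phi)=\sli(\le\phi+\hat c)$ for all $\phi$, and $\Serre$ translates the slicing. By \eqref{eq:tauS}, so does $\tau$, and Corollary~\ref{cor:slicing} applies. Conversely, $\Serre$ translates $\sli_G$ by $\hat c$, so Serre duality gives $\gldim\sigma_G\le\hat c$.
\end{proof}

\end{document}
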